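\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\hh}{\mathfrak h}

\begin{document}

\title{Graph minors and subgroups of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the minor relation between finite graphs can be read from homomorphisms between their braid groups. Let $n\ge7$ and let $\Gamma$ be triconnected. Then $\Gamma$ is a minor of a graph $\Lambda$ if and only if some homomorphism $B_n\Gamma\to B_n\Lambda$ preserves the permutations of particles. If $\Gamma$ has enough disjoint cycles, suitably placed, as does every graph of large treewidth, the permutations can be forgotten: any injective homomorphism $B_n\Gamma\to B_n\Lambda$ forces $\Gamma$ to be a minor of $\Lambda$. The converse holds if $\Gamma$ is cubic or $\Lambda$ has enough loops. In particular, for such a cubic graph $\Gamma$, the group $B_n\Gamma$ is isomorphic to a subgroup of $B_n\Lambda$ if and only if $\Lambda$ contains a subdivision of $\Gamma$.
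\end{abstract}

\maketitle

\section{Introduction}

For a finite connected graph $\Gamma$, viewed as a topological space, write
$$C_n\Gamma=\{(x_1,\ldots,x_n)\in\Gamma^n\mid x_i\ne x_j\mbox{ for }i\ne j\},\qquad UC_n\Gamma=C_n\Gamma/S_n.$$
The \emph{graph braid group} is $B_n\Gamma=\pi_1(UC_n\Gamma)$. We call the $n$ points \emph{particles}. Numbering the particles of the base configuration gives a homomorphism $\rho:B_n\Gamma\to S_n$. A homomorphism $\Phi:B_n\Gamma\to B_n\Lambda$ \emph{preserves permutations} if $\rho\circ\Phi=\rho$ for suitable numberings.

Let $D_n\Gamma\subset C_n\Gamma$ be the union of all products of $n$ pairwise disjoint closed cells, and let $UD_n\Gamma=D_n\Gamma/S_n$. These are cube complexes of non-positive curvature \cite{Ab}. Once every edge is cut into enough pieces, they are deformation retracts of $C_n\Gamma$ and $UC_n\Gamma$ \cite{Ab,KKP,PS}, and we then say that $\Gamma$ is \emph{suitably subdivided}. In particular $B_n\Gamma$ is torsion-free.

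A graph $\Gamma$ is a \emph{minor} of $\Lambda$ if it is obtained from a subgraph of $\Lambda$ by contracting edges. It is \emph{triconnected} if it is simple, has at least four vertices, and stays connected after the deletion of any two vertices. Subdividing $\Lambda$ or attaching loops to it creates no new triconnected minors. A cubic graph is a minor of $\Lambda$ if and only if $\Lambda$ contains a subdivision of it \cite[\S1.7]{Di}.

A central question in the subject is which properties of a graph are visible in its braid groups. Ko and Park \cite{KP} computed $H_1(B_n\Lambda)$ for every graph and found that, for $n\ge2$, it has torsion exactly when $\Lambda$ is non-planar. By Wagner's theorem, this says that $B_n\Lambda$ detects whether $K_5$ or $K_{3,3}$ is a minor of $\Lambda$. An, Drummond-Cole and Knudsen \cite{ADK} showed that every minor induces a map on homology, and An \cite{An} recently found torsion of every order in higher homology. On the side of subgroups, Crisp and Wiest \cite{CW} embedded graph braid groups in right-angled Artin groups, and Sabalka \cite{Sa1} embedded every right-angled Artin group in a graph braid group. An, Oh and Park \cite{AOP} determined the maximal rank of an abelian subgroup of $B_n\Lambda$ and gave criteria for right-angled Artin subgroups. Sabalka \cite{Sa2} also showed that a tree is determined by its $4$-braid group. We know of no earlier result that produces a prescribed minor from a homomorphism of graph braid groups.

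In this article we show that seven particles detect every triconnected minor. Precisely, \emph{for $n\ge7$, a triconnected graph $\Gamma$ is a minor of $\Lambda$ if and only if some homomorphism $B_n\Gamma\to B_n\Lambda$ preserves permutations} (see Theorem~\ref{thm:perm}). The bound on $n$ depends on neither graph. We then remove the permutations from the hypothesis. Call $\Gamma$ \emph{$n$-ample} if it contains $n+1$ disjoint cycles and a tripod whose three ends lie on three different ones of these cycles and which otherwise misses them all. The complete graph $K_t$ is $n$-ample for $t\ge3n+4$, and so is every graph whose treewidth exceeds a constant depending on $n$ \cite{RS}. We prove that \emph{if $n\ge7$, $\Gamma$ is triconnected and $n$-ample, and $B_n\Gamma$ is isomorphic to a subgroup of $B_n\Lambda$, then $\Gamma$ is a minor of $\Lambda$}. The converse holds when $\Gamma$ is cubic, and also when $\Lambda$ has enough loops at every vertex (see Theorem~\ref{thm:subgroup}). Thus planarity, and every other minor-closed property, passes from $\Lambda$ to $\Gamma$ along an arbitrary inclusion of groups.

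In \S\ref{s:two}, we regard braids on $\Lambda$ as words in its edges, following \cite{CW}. Each braid then occupies a subgraph of $\Lambda$, and we show how to make the subgraphs of several commuting braids disjoint by a single conjugation.

In \S\ref{s:three}, we apply this to the images of the braids that exchange two particles at a vertex of $\Gamma$. Seven particles suffice to examine any three edges of $\Gamma$ at once. The Helly property of cube complexes combines these local pictures into one system of subgraphs of $\Lambda$, which can be untangled into a minor.

In \S\ref{s:four}, we prove the two theorems. For an injective homomorphism, abelian subgroups of maximal rank control the image of one exchange. This use of maximal rank is modeled on work on mapping class groups and classical braid groups \cite{IM,BM}. The formula of Ko and Park then carries the information to all other exchanges. We close with consequences and a conjecture.

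\section{Braids as words in edges}\label{s:two}

In \S\ref{ss:words} we collect the facts we need about right-angled Artin groups. In \S\ref{ss:separate} we separate the supports of commuting elements, and in \S\ref{ss:particles} we count the particles that a braid moves. In this section $\Lambda$ is a simple graph.

\subsection{Supports and pure factors}\label{ss:words}
A \emph{letter} is an oriented edge $x$ of $\Lambda$, and $x^{-1}$ is the same edge with the opposite orientation. Two letters are \emph{disjoint} if the closed edges are. Let $A_\Lambda$ be the right-angled Artin group generated by the letters, in which disjoint letters commute. A word is \emph{reduced} if it is a shortest word for its element $g$, and $|g|$ denotes its length. We use the following facts from \cite{Se}.

\begin{itemize}
\item[(W1)] A word is reduced if and only if it has no subword $xwx^{-1}$ in which every letter of $w$ is disjoint from $x$. A word can be turned into any reduced word for the same element by interchanging adjacent disjoint letters and deleting subwords $xx^{-1}$. Hence the union $\supp(g)\subset\Lambda$ of the closed edges in a reduced word for $g$ is well-defined.
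\item[(W2)] Every $g$ has a reduced word $aca^{-1}$ in which $c$ is \emph{cyclically reduced}, that is, shortest in its conjugacy class. Then $ac^ka^{-1}$ is reduced for all $k\ne0$, and $\core(g)=\supp(c)$ depends only on the conjugacy class of $g$. Sorting letters by the components of $\supp(c)$ gives $c=c_1\cdots c_r$. The elements $ac_ia^{-1}$ depend only on $g$ and are called its \emph{pure factors}.
\item[(W3)] Write $c_i$ as a power of an element $z_i$ that is not a proper power. The centralizer of $c$ is the direct product of $\langle z_1\rangle,\ldots,\langle z_r\rangle$ and the subgroup generated by the letters disjoint from $\supp(c)$.
\end{itemize}

Whenever we write $g=aca^{-1}$, we mean a word as in (W2). We say that $g$ is \emph{connected} if it has exactly one pure factor. It then lies in a unique maximal cyclic subgroup $\langle az_1a^{-1}\rangle$, its \emph{direction}. Two connected elements are \emph{orthogonal} if they commute and do not generate a cyclic group, or equivalently if they commute and have different directions.

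\begin{lem}\label{lem:commute}{\rm[Commuting Elements]}
\begin{itemize}
\item[(1)] If $g$ and $h$ commute, then the direction of each pure factor of $g$ commutes with $h$ and with the direction of each pure factor of $h$.
\item[(2)] If $g=aca^{-1}$ and $h$ are orthogonal, then $d=a^{-1}ha$ satisfies $\supp(d)\cap\supp(c)=\emptyset$.
\item[(3)] The support of a connected element is a connected subgraph.
\end{itemize}
\end{lem}
\begin{proof}
For (1), apply (W3) first to $g$ and then to $h$. For (2), (W3) gives $a^{-1}ha=z_1^kd'$ with $\supp(d')\cap\supp(c)=\emptyset$. We have $d'\ne1$ since the directions differ. If $k\ne0$, then $\core(h)$ is the disjoint union of $\supp(c)$ and $\core(d')$, which is impossible. For (3), the letters in a component of $\supp(aca^{-1})$ that misses $\supp(c)$ would cancel.
\end{proof}

\subsection{Separating supports}\label{ss:separate}
Conjugation by a letter changes length by $0$ or $\pm2$. We say that $x$ \emph{shortens} $g$ if $|x^{-1}gx|<|g|$ and \emph{lengthens} $g$ if $|x^{-1}gx|>|g|$.

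\begin{lem}\label{lem:shorten}{\rm[Shortening by a Letter]}
Let $g$ and $h$ be orthogonal.
\begin{itemize}
\item[(1)] A letter that shortens $g$ does not lengthen $h$.
\item[(2)] If $\supp(g)$ meets $\supp(h)$, then some letter shortens both $g$ and $h$.
\end{itemize}
\end{lem}
\begin{proof}
Write $g=aca^{-1}$, and let $d$ be a reduced word for $a^{-1}ha$. By interchanges, rewrite $a$ as $a_1a_2$, where $a_2$ is as long as possible subject to $\supp(a_2)\cap\supp(d)=\emptyset$. Then $h=a_1da_1^{-1}$.

We claim that this word is reduced. Otherwise it has a subword $xwx^{-1}$ as in (W1), whose two ends lie in different ones of $a_1$, $d$, $a_1^{-1}$. If they lie in $a_1$ and $a_1^{-1}$, then $x$ can be moved into $a_2$, contrary to maximality. If they lie in $a_1$ and $d$, then the edge $x$ is in $\supp(d)$, so it is disjoint from $a_2$ and, by Lemma~\ref{lem:commute}(2), from $c$. It is also disjoint from the later letters of $a_1$, so it cancels in $aca^{-1}$, a contradiction. The third case follows by taking inverses.

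If $a_1$ is empty, then $\supp(h)=\supp(d)$ misses $\supp(g)=\supp(a)\cup\supp(c)$. Otherwise the first letter of $a_1$ shortens both elements. This proves (2).

If $x$ shortens $g$, we may choose the word $a$ to begin with $x$. In $a_1a_2$, this letter is preceded only by letters disjoint from it. If it lies in $a_1$, it shortens $h$. If it lies in $a_2$, it is disjoint from $a_1$ and $d$, and so it commutes with $h$. This proves (1).
\end{proof}

A \emph{flag} of a graph is a pair $(v,e)$ of an edge $e$ and one of its ends $v$. Flags $(v,e)$ and $(w,f)$ are \emph{independent} if $v\ne w$ and $e\ne f$.

\begin{lem}\label{lem:conjugate}{\rm[Simultaneous Conjugation]}
Suppose that a connected element $g_{v,e}\in A_\Lambda$ is given for each flag of a simple graph $\Delta$, and that independent flags have orthogonal elements. Then there is $y\in A_\Lambda$ such that the subgraphs $\supp(y^{-1}g_{v,e}y)$ of any two independent flags are disjoint.
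\end{lem}
\begin{proof}
After a simultaneous conjugation, assume that $\sum|g_{v,e}|$ is as small as possible. Suppose that the supports for independent flags $(v,e)$ and $(w,f)$ meet. By Lemma~\ref{lem:shorten}(2), some letter $x$ shortens both elements. By Lemma~\ref{lem:shorten}(1), it can lengthen only the elements of $(v,f)$ and $(w,e)$. At most one of these two pairs is a flag, because $\Delta$ has no parallel edges. So conjugation by $x$ lowers the sum, a contradiction.
\end{proof}

\subsection{Counting particles}\label{ss:particles}
Now let $\Lambda$ be suitably subdivided. An edge path in $UD_n\Lambda$ moves one particle at a time along an edge of $\Lambda$, and so it spells a word. Crisp and Wiest \cite{CW} proved that the resulting homomorphism $B_n\Lambda\to A_\Lambda$ is injective, and we regard it as an inclusion. The operations in (W1) are homotopies of edge paths. Hence every reduced word for an element of $B_n\Lambda$ is spelled by a loop at the base configuration. These operations never increase the number of moves made by a given particle.

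\begin{lem}\label{lem:particles}{\rm[Particles of a Direction]}
The pure factors of an element of $B_n\Lambda$ lie in $B_n\Lambda$. To each connected $g\in B_n\Lambda$ one can assign a nonempty set $M(g)$ of particles, depending only on the direction of $g$, such that
\begin{itemize}
\item[(1)] $\rho(g)$ fixes every particle outside $M(g)$;
\item[(2)] $M(hgh^{-1})=\rho(h)M(g)$ for $h\in B_n\Lambda$;
\item[(3)] $M(g)\cap M(h)=\emptyset$ if $g,h\in B_n\Lambda$ are orthogonal.
\end{itemize}
\end{lem}
\begin{proof}
If $g=aca^{-1}$ lies in $B_n\Lambda$, then $a$ is a path to some configuration and $c$ is a loop there. No particle passes from one component of $\supp(c)$ to another, so each $c_i$ is a loop as well.

For connected $g$, let $M(g)$ be the set of particles that move during $c$. Then (1) is clear. Since $ac^ka^{-1}$ is reduced, $M(g)$ is also the set of particles whose number of moves in a reduced word for $g^k$ is unbounded in $k$. This description shows that $M(g)$ depends only on the direction, and it gives (2). For (3), let $d$ be as in Lemma~\ref{lem:commute}(2), so that $h^k=ad^ka^{-1}$. After the path $a$, the particles of $M(g)$ lie in $\supp(c)$, so they do not move during $d^k$.
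\end{proof}

For an abelian subgroup $H$ of $B_n\Lambda$, let $D(H)$ be the set of directions of the pure factors of its elements. By Lemma~\ref{lem:commute}(1), these directions generate an abelian group, and this group contains $H$. Together with Lemma~\ref{lem:particles}(3), this gives
\begin{equation}\label{eq:rank}
\operatorname{rank}H\ \le\ |D(H)|\ \le\sum_{d\in D(H)}|M(d)|\ \le\ n.
\end{equation}

\section{Minors from exchanges}\label{s:three}

In \S\ref{ss:untangle} we show that a system of subgraphs indexed by the flags of $\Gamma$ yields a minor. In \S\ref{ss:exchange} we define the exchanges, and in \S\ref{ss:glue} we build such a system from their images.

\subsection{Untangling paths}\label{ss:untangle}
The next lemma is a special case of a statement of Biswal, Lee and Rao \cite[\S3]{BLR} on path systems for bipartite graphs. We include a different proof, based on Rado's theorem. The description by colorings is taken from K\"undgen, Pelsmajer and Ramamurthi \cite{KPR}. They showed that the analogous statement can fail for graphs that are not bipartite, and this is why we work with flags instead of edges.

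\begin{lem}\label{lem:untangle}{\rm[Untangling]}
Let $\Gamma$ be a simple graph without vertices of valency less than $2$. Suppose that a vertex $r(z)$ of $\Lambda$ is given for every vertex or edge $z$ of $\Gamma$, and that a connected subgraph $K_{v,e}\subset\Lambda$ containing $r(v)$ and $r(e)$ is given for every flag. If the subgraphs of independent flags are disjoint, then $\Gamma$ is a minor of $\Lambda$.
\end{lem}
\begin{proof}
Let $\Omega$ be the barycentric subdivision of $\Gamma$. It is bipartite, and its edges are the flags. If a vertex $z$ of $\Omega$ is not an end of a given flag, then some flag at $z$ is independent of that flag. So $r(z)$ lies only in the subgraphs of flags at $z$. In particular the vertices $r(z)$, which we call \emph{roots}, are distinct.

Choose a path from $r(v)$ to $r(e)$ in each $K_{v,e}$, and let $G$ be the union of these paths. The flags whose paths contain a given vertex of $G$ meet pairwise. Since $\Omega$ has no triangles, they have a common end, and we color the vertex by such an end. Then
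\begin{itemize}
\item[($*$)] $r(z)$ has color $z$, and for each edge $zz'$ of $\Omega$ there is a path from $r(z)$ to $r(z')$ using only the colors $z$ and $z'$.
\end{itemize}
We show by induction on the number of vertices that every colored graph $G$ satisfying ($*$) has $\Omega$, and hence $\Gamma$, as a minor.

Fix the paths in ($*$). Contracting an edge whose ends have the same color preserves ($*$), and so does deleting a vertex that lies on no path. So we may assume that neither is possible, and then the colors alternate along each path. If all vertices are roots, then $G$ contains $\Omega$. Otherwise name the two classes of the bipartition of $\Omega$ the first and the second, in such a way that the sets $P$ and $Q$ of non-root vertices colored from these classes satisfy $|P|\le|Q|$. Then $Q\ne\emptyset$.

Form a multigraph on the vertices colored from the first class, roots included. Whenever $p,q,p'$ are consecutive on one of the paths and $q\in Q$, add an edge $pp'$, called a \emph{passage at $q$}. Every $q\in Q$ has a passage, and the two ends of a passage are distinct and have the same color. For $Y\subset Q$, let $\operatorname{rk}Y$ be the largest size of a forest of passages at vertices of $Y$. Each color has exactly one root, so $\operatorname{rk}Q\le|P|\le|Q|$.

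Choose a minimal nonempty set $Y\subset Q$ with $\operatorname{rk}Y\le|Y|$. By minimality, $\operatorname{rk}Y=|Y|$ and $\operatorname{rk}Y'\ge|Y'|$ for all $Y'\subset Y$. The latter is the condition in Rado's theorem \cite{Ra} for an independent transversal in a matroid. So we can choose one passage at each $q\in Y$ such that the chosen passages form a forest $F$. Since $F$ has $\operatorname{rk}Y$ edges, the ends of every passage at a vertex of $Y$ are joined in $F$.

Give each $q\in Y$ the color of the ends of its chosen passage. Every path in $F$ now corresponds to a path of a single color in $G$. Thus each segment $p,q,p'$ of our paths with $q\in Y$ can be replaced by a path in the color of $p$, and ($*$) still holds. There is now an edge whose ends have the same color. We contract it and apply the induction hypothesis.
\end{proof}

\subsection{Exchanges}\label{ss:exchange}
From now on $\Gamma$ is triconnected and $n\ge7$. Give each edge of $\Gamma$ length $1$. Let $N_v$ be the closed ball of radius $1/4$ about a vertex $v$, and let $m_e$ be the midpoint of an edge $e$. For a flag $(v,e)$, let $Y_{v,e}$ be the union of $N_v$ and the half of $e$ from $v$ to $m_e$. These trees are disjoint for independent flags.

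We use two standard facts about a connected graph \cite{Ab}. Its unordered configuration spaces are connected, and if it has a vertex of valency at least $3$, so are its ordered configuration spaces.

For each $v$, fix a loop $\sigma_v$ in $UC_2N_v$ that swaps the two particles. Keeping $n-2$ further particles at rest in $\Gamma-N_v$ makes it a loop in $UC_n\Gamma$. Since $\Gamma-N_v$ is connected, this determines a conjugacy class in $B_n\Gamma$, whose elements we call the \emph{exchanges at $v$}. For each flag, fix a loop $\gamma_{v,e}$ in $UC_2Y_{v,e}$ that is based at $\{v,m_e\}$ and freely homotopic to $\sigma_v$.

Let $\Delta\subset\Gamma$ be one edge, two disjoint edges, a triangle, or a path of three edges. Put one particle at each vertex of $\Delta$ and at the midpoint of each edge of $\Delta$. This takes at most seven particles. Put the others near the midpoint of an edge outside $\Delta$. For each flag of $\Delta$, the loop $\gamma_{v,e}$ is then a loop at this configuration, with all other particles at rest. Using one path to the base point for all flags of $\Delta$, we obtain elements $g^\Delta_{v,e}\in B_n\Gamma$.

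\begin{lem}\label{lem:exchange}{\rm[Exchanges]}
\begin{itemize}
\item[(1)] The element $g^\Delta_{v,e}$ is an exchange at $v$.
\item[(2)] The elements of independent flags of $\Delta$ commute, and their permutations are disjoint transpositions.
\item[(3)] For an edge $e=uv$ of $\Delta$, the permutations of $g^\Delta_{u,e}$ and $g^\Delta_{v,e}$ do not commute. Up to simultaneous conjugation, the pair $(g^\Delta_{u,e},g^\Delta_{v,e})$ does not depend on $\Delta$.
\end{itemize}
\end{lem}
\begin{proof}
Statements (1) and (2) follow from the construction. The two transpositions in (3) share exactly the particle at $m_e$. Both loops take place in $Y_{u,e}\cup Y_{v,e}$, which contains the particles at $u$, $m_e$, $v$ and no others. Its complement is connected because $\Gamma$ is triconnected. So the other $n-3$ particles can be moved to any other position in the complement while the loops run.
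\end{proof}

\subsection{From three edges to the whole graph}\label{ss:glue}
The group $A_\Lambda$ is the vertex set of a CAT(0) cube complex, the universal cover of its Salvetti complex, on which it acts by left multiplication. We recall some standard properties (see \cite{Wi}). Geodesic edge paths spell reduced words and cross each hyperplane at most once. Each hyperplane is labeled by an edge of $\Lambda$, and two hyperplanes with the same label do not cross. A hyperplane divides the vertices into \emph{halfspaces} $\hh$ and $\hh^c$, and we write $\ell(\hh)\subset\Lambda$ for the closed edge labeling it. Halfspaces are convex, and the interval between two vertices is finite and convex. The \emph{Helly property} says that finitely many convex sets that meet pairwise have a common vertex.

We say that $\hh$ \emph{attracts} $g$ if $g\hh^c\subset\hh$. A halfspace containing one that attracts $g$ also attracts $g$.

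\begin{lem}\label{lem:halfspace}{\rm[Supports and Halfspaces]}
For $g\in A_\Lambda$, some vertex lies in all halfspaces that attract $g$. For every $y\in A_\Lambda$,
$$\supp(y^{-1}gy)=\core(g)\ \cup\ \bigcup\{\ell(\hh)\mid \hh\mbox{ attracts }g,\ y\notin\hh\}.$$
\end{lem}
\begin{proof}
Write $y^{-1}gy=aca^{-1}$ and $z=ya$. The word $c^2$ spells a geodesic from $g^{-1}z$ through $z$ to $gz$. If $\hh$ attracts $g$ and $z\notin\hh$, then both $gz$ and $g^{-1}z$ lie in $\hh$, contrary to convexity. So $z$ lies in every attracting halfspace, and each of them that misses $y$ is entered by the path $a$ from $y$ to $z$.

Conversely, suppose that this path enters $\hh$. The geodesic $aca^{-1}$ from $y$ to $gy$ first enters $\hh$ and later leaves $g\hh$. So it meets $\hh^c\cap g\hh$, $\hh\cap g\hh$ and $\hh\cap g\hh^c$. The two hyperplanes have the same label and do not cross. Hence $\hh^c\cap g\hh^c$ is empty, that is, $\hh$ attracts $g$.
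\end{proof}

\begin{pro}\label{pro:criterion}{\rm[Criterion for a Minor]}
Let $\Lambda$ be a simple graph and $\Phi:B_n\Gamma\to A_\Lambda$ a homomorphism. Suppose that a connected element $\hat g\in A_\Lambda$ is assigned to each exchange $g$, so that
\begin{itemize}
\item[(i)] the element assigned to $hgh^{-1}$ is $\Phi(h)\hat g\Phi(h)^{-1}$ for all $h\in B_n\Gamma$;
\item[(ii)] the elements $\hat g^\Delta_{v,e}$ of independent flags of $\Delta$ are orthogonal;
\item[(iii)] $\hat g^\Delta_{u,e}$ and $\hat g^\Delta_{v,e}$ do not commute for any edge $e=uv$ of $\Delta$.
\end{itemize}
Then $\Gamma$ is a minor of $\Lambda$.
\end{pro}
\begin{proof}
For an edge $e=uv$ of $\Gamma$, choose some $\Delta$ containing $e$, put $g=\hat g^\Delta_{u,e}$ and $g'=\hat g^\Delta_{v,e}$, and define
$$L_e=\core(g)\cup\core(g')\cup\bigcup\{\ell(\hh)\mid\hh\mbox{ attracts }g,\ \hh^c\mbox{ attracts }g'\}.$$
This subgraph of $\Lambda$ is unchanged by simultaneous conjugation of $g$ and $g'$. So by (i) and Lemma~\ref{lem:exchange}(3), it depends only on $e$. By Lemma~\ref{lem:halfspace},
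\begin{equation}\label{eq:L}
L_e\subset\supp(y^{-1}gy)\cup\supp(y^{-1}g'y)\quad\mbox{for all }y\in A_\Lambda.
\end{equation}

\smallskip\noindent\emph{(I) Local information.}
Keep the pair $(g,g')$ of $e=uv$ fixed. We claim the following.
\begin{itemize}
\item[(a)] If $f$ is an edge disjoint from $e$, then $L_e\cap L_f=\emptyset$.
\item[(b)] If $f\ne e$ is an edge at $v$ and $f'\ne e$ is an edge at $u$, then there is $y$ with
$$\supp(y^{-1}gy)\cap L_f=\emptyset\quad\mbox{and}\quad\supp(y^{-1}g'y)\cap L_{f'}=\emptyset.$$
\end{itemize}
For (a), apply Lemma~\ref{lem:conjugate} to $\Delta=e\cup f$ and use \eqref{eq:L} for both edges. For (b), apply it to $\Delta=f'\cup e\cup f$. The flag $(u,e)$ is independent of both flags of $f$, and $(v,e)$ is independent of both flags of $f'$. So \eqref{eq:L} for $f$ and $f'$ gives the claim for the pair that $\Delta$ assigns to $e$. That pair is conjugate to $(g,g')$, which only translates $y$.

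\smallskip\noindent\emph{(II) One conjugator for each edge.}
We now find a single $y$ that serves all $f$ and $f'$ in (b). Let $\mathcal F$ consist of the halfspaces $\hh$ that attract $g$ and satisfy at least one of the following conditions:
$$\hh^c\mbox{ does not attract }g',\qquad \ell(\hh)\mbox{ meets }L_f\mbox{ for some edge }f\ne e\mbox{ at }v.$$
Define $\mathcal F'$ in the same way, with $(g,u)$ and $(g',v)$ interchanged. By Lemma~\ref{lem:halfspace}, all members of $\mathcal F$ contain a common vertex $z$, and all members of $\mathcal F'$ contain a common vertex $z'$.

Suppose that $\hh_1\in\mathcal F$ and $\hh_2\in\mathcal F'$ are disjoint. Then $\hh_2^c\supset\hh_1$ attracts $g$, and $\hh_1^c\supset\hh_2$ attracts $g'$. So $\ell(\hh_1)$ meets $L_f$ and $\ell(\hh_2)$ meets $L_{f'}$ for some edges $f$ and $f'$ as in (b). By Lemma~\ref{lem:halfspace}, the element $y$ in (b) lies in both $\hh_1$ and $\hh_2$, a contradiction.

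Thus the members of $\mathcal F\cup\mathcal F'$ meet pairwise, and each meets the interval between $z$ and $z'$. Since this interval is finite, the Helly property gives a vertex $y$ lying in all of them. Put
$$K_{u,e}=\supp(y^{-1}gy),\qquad K_{v,e}=\supp(y^{-1}g'y).$$

A halfspace that attracts $g$ and misses $y$ is not in $\mathcal F$. So its complement attracts $g'$, and its label misses $L_f$ for every edge $f\ne e$ at $v$. By (b), $\core(g)$ also misses these subgraphs $L_f$. Lemma~\ref{lem:halfspace} and (a) now give
\begin{equation}\label{eq:K}
K_{u,e}\subset L_e,\qquad K_{u,e}\cap L_f=\emptyset\quad\mbox{for every edge }f\mbox{ not containing }u.
\end{equation}
The same holds for $K_{v,e}$ with $v$ in place of $u$.

\smallskip\noindent\emph{(III) The minor.}
Carry out (II) for every edge. The subgraphs $K_{v,e}$ are connected by Lemma~\ref{lem:commute}(3). Let $(u,e)$ and $(w,f)$ be independent flags. Since $\Gamma$ is simple, $u\notin f$ or $w\notin e$, so $K_{u,e}\cap K_{w,f}=\emptyset$ by \eqref{eq:K}.

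By (i), the elements assigned to the exchanges at $v$ all have the same core. Let $r(v)$ be a vertex of this core. It lies in $K_{v,e}$ for every edge $e$ at $v$. For $e=uv$, the subgraphs $K_{u,e}$ and $K_{v,e}$ have a common vertex $r(e)$, since otherwise $g$ and $g'$ would commute, contrary to (iii). Now Lemma~\ref{lem:untangle} applies.
\end{proof}

\section{Homomorphisms and subgroups of graph braid groups}\label{s:four}

We first construct homomorphisms from minors. We then verify the hypotheses of Proposition~\ref{pro:criterion} for homomorphisms that preserve permutations and for injective homomorphisms. When doing so we replace $\Lambda$ by a suitable subdivision, which changes neither $B_n\Lambda$ nor the triconnected minors of $\Lambda$.

\subsection{Homomorphisms induced by minors}
Part (1) of the next lemma is the known functoriality under minors (compare \cite{ADK}). In part (2), the case of a subdivision goes back to Abrams \cite{Ab}.

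\begin{lem}\label{lem:induced}{\rm[Induced Homomorphisms]}
Let $\Gamma$ be a minor of $\Lambda$.
\begin{itemize}
\item[(1)] There is an $S_n$-equivariant map $C_n\Gamma\to C_n\Lambda$.
\item[(2)] Suppose that $\Lambda$ contains a subdivision of $\Gamma$, or that every vertex of $\Lambda$ carries at least $d$ loops, where $d$ is the largest valency in $\Gamma$. Then $B_n\Gamma$ is isomorphic to a subgroup of $B_n\Lambda$.
\end{itemize}
\end{lem}
\begin{proof}
Choose disjoint trees $T_v\subset\Lambda$, a vertex $r_v$ in each, and for each edge $e=uv$ of $\Gamma$ an edge $\bar e$ of $\Lambda$ joining $T_u$ to $T_v$. Let $\Gamma'$ be a suitable subdivision of $\Gamma$ in which every edge is subdivided. Define $f:\Gamma\to\Lambda$ by sending $e$ to the arc from $r_u$ to $r_v$ in $T_u\cup\bar e\cup T_v$, with all new vertices of $\Gamma'$ going to the interior of $\bar e$. Disjoint closed cells of $\Gamma'$ have disjoint images. Hence $f^n$ maps $D_n\Gamma'$ equivariantly into $C_n\Lambda$, which proves (1).

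For (2), we arrange that $f$ is also locally injective. In the first case, take $f$ to be the given embedding. In the second, let the $j$-th edge of $\Gamma'$ at $v$ begin by running once around the $j$-th loop at $r_v$. Disjoint closed cells of $\Gamma'$ still have disjoint images.

Subdivide $\Lambda$ suitably, and subdivide $\Gamma'$ further to a graph $\Gamma''$ so that $f$ maps edges to edges. Let $Z\subset UD_n\Gamma''$ consist of the cubes $\{c_1,\ldots,c_n\}$ for which the closed cells $f(c_i)$ are pairwise disjoint. The map $Z\to UD_n\Lambda$ is injective on vertex links because $f$ is locally injective. Moves at a vertex of $Z$ span a cube whenever their images do, by the definition of $Z$. So this map is a local isometry, and it is injective on fundamental groups \cite[II.4.14]{BH}. Finally, we have inclusions $UD_n\Gamma'\subset Z\subset UC_n\Gamma$ whose composite is a homotopy equivalence. So the first inclusion is also injective on fundamental groups.
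\end{proof}

\begin{exa}
The homomorphism induced by the map in {\rm(1)} need not be injective.
\end{exa}
The construction in (1) applies to the figure eight, which is a minor of two disjoint cycles joined by an edge. Put one particle on each cycle, away from the vertices, and consider the two braids that take one of them around its cycle. On the figure eight their cores meet and are different, so they do not commute by (W3). Their images do commute.
\qed

\subsection{Homomorphisms that preserve permutations}

\begin{thm}\label{thm:perm}
Let $n\ge7$, let $\Gamma$ be a triconnected graph, and let $\Lambda$ be a finite connected graph. The following are equivalent.
\begin{itemize}
\item[(1)] $\Gamma$ is a minor of $\Lambda$.
\item[(2)] There is an $S_n$-equivariant map $C_n\Gamma\to C_n\Lambda$.
\item[(3)] There is a homomorphism $B_n\Gamma\to B_n\Lambda$ that preserves permutations.
\end{itemize}
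\end{thm}
\begin{proof}
By Lemma~\ref{lem:induced}, (1) implies (2), and clearly (2) implies (3). Let $\Phi$ be as in (3), and let $g$ be an exchange. By Lemma~\ref{lem:particles}, the pure factors of $\Phi(g)$ permute disjoint sets of particles. The product of their permutations is the transposition $\rho(g)$. So exactly one pure factor $\hat g$ has a nontrivial permutation, and $\rho(\hat g)=\rho(g)$.

Condition (i) of Proposition~\ref{pro:criterion} follows from the uniqueness of $\hat g$. For independent flags, the assigned elements commute by Lemma~\ref{lem:commute}(1). Their permutations are disjoint transpositions, so they do not generate a cyclic group. This is (ii). Condition (iii) follows from Lemma~\ref{lem:exchange}(3). Hence $\Gamma$ is a minor of $\Lambda$.
\end{proof}

\begin{exa}\label{ex:two}
Theorem~\ref{thm:perm} fails for $n=2$.
\end{exa}
The $2$-braid groups of the plane and of the tripod $K_{1,3}$ are both infinite cyclic, generated by a braid that swaps the particles. So for every planar graph $\Gamma$, an embedding in the plane gives a homomorphism $B_2\Gamma\to B_2K_{1,3}$ that preserves permutations.
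\qed

\subsection{Injective homomorphisms}
In this subsection $\Gamma$ is triconnected and $n$-ample, and $\Phi:B_n\Gamma\to B_n\Lambda$ is any injective homomorphism. For an abelian subgroup $H$ of $B_n\Gamma$, we abbreviate $D(\Phi(H))$ to $D(H)$.

Adding up the paths of all particles gives a homomorphism $\tau:B_n\Gamma\to H_1(\Gamma)$. It is onto, since we can put all particles on a cycle and advance each to the position of the next. Disjoint cycles are linearly independent in $H_1(\Gamma)$. So if $k$ particles lie on $k$ disjoint cycles that contain no other particle, the braids taking them around these cycles generate $\mathbb Z^k$.

Let $C_0,\ldots,C_n$ be the cycles in the definition of ampleness, numbered so that the tripod $Y$ has its ends on $C_0$, $C_1$ and $C_2$. Put one particle on each of $C_3,\ldots,C_n$, and put the other two at ends of $Y$. Number the ends of $Y$ modulo $3$, and let $s_k$ be the configuration in which the ends $k$ and $k+1$ are occupied. We pass from $s_k$ to $s_{k+1}$ by moving the particle at the end $k$ through $Y$ to the end $k+2$. Three such moves, starting at $s_0$, form a braid $\sigma$ that swaps the two particles and has $\tau(\sigma)=0$.

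\begin{lem}\label{lem:one}{\rm[One Transposition]}
The permutation $\rho\Phi(\sigma)$ is a transposition.
\end{lem}
\begin{proof}
Let $Z\cong\mathbb Z^{n-2}$ be generated by the braids that take one particle around one of $C_3,\ldots,C_n$. For $k\in\mathbb Z$, let $x_k$ be the braid that goes from $s_0$ to $s_k$ by the moves above, takes the particle at the end $k$ around its cycle, and returns the same way. The move from $s_k$ to $s_{k+1}$ misses the cycle at the end $k+1$. Hence $x_k$ commutes with $x_{k+1}$. Moreover $\sigma x_k\sigma^{-1}=x_{k+3}$, and $\sigma$ and all $x_k$ commute with $Z$.

The pure braids $x_{k-1}$ and $x_{k+1}$ do not commute. Indeed, they take the same particle around two disjoint cycles, and loops with independent homology classes do not commute in the free group $\pi_1\Gamma$.

Put
$$W_k=\langle Z,x_k\rangle\cong\mathbb Z^{n-1},\qquad H_k=\langle Z,x_k,x_{k+1}\rangle\cong\mathbb Z^n.$$
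By \eqref{eq:rank}, $D(H_k)$ consists of $n$ directions, and their sets $M(d)$ are the $n$ single particles. The sets $D(H_{k-1})$ and $D(H_k)$ differ, since $\Phi(x_{k-1})$ and $\Phi(x_{k+1})$ do not commute. Both contain $D(W_k)$, so $|D(W_k)|=n-1$. The sets $D(W_k)$ and $D(W_{k+1})$ differ, since otherwise $\Phi(H_k)$ would have rank less than $n$. Both contain $D(Z)$, so $|D(Z)|=n-2$.

Therefore $D(W_k)=D(Z)\cup\{d_k\}$ for a single direction $d_k$, and $d_k$ and $d_{k+1}$ are distinct members of $D(H_k)$. It follows that $M(d_k)$ alternates, as $k$ increases, between the two particles that do not belong to the directions in $D(Z)$. Conjugation by $\Phi(\sigma)$ fixes each member of $D(Z)$ and takes $d_0$ to $d_3$. By Lemma~\ref{lem:particles}(2), $\rho\Phi(\sigma)$ swaps these two particles and fixes the others.
\end{proof}

\begin{lem}\label{lem:connected}{\rm[Images of Exchanges]}
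For every exchange $g$, the element $\Phi(g)$ is connected.
\end{lem}
\begin{proof}
Ko and Park \cite[Theorem~3.16]{KP} proved that, for a triconnected graph, $H_1(B_n\Gamma)$ is $\mathbb Z^{\beta_1(\Gamma)}\oplus\mathbb Z$ or $\mathbb Z^{\beta_1(\Gamma)}\oplus\mathbb Z_2$. In either case the surjection
$$H_1(B_n\Gamma;\mathbb Z_2)\to H_1(\Gamma;\mathbb Z_2)$$
induced by $\tau$ has a kernel of order $2$. The classes of $g$ and $\sigma$ lie in this kernel, and they are nonzero because $\rho(g)$ and $\rho(\sigma)$ are odd. So they are equal. Applying the sign of $\rho\Phi$ and Lemma~\ref{lem:one}, we see that $\rho\Phi(g)$ is odd. By Lemma~\ref{lem:particles}(1), some pure factor $h$ of $\Phi(g)$ has $|M(h)|\ge2$.

Let $g$ be an exchange at $v$. We can choose $n-2$ of the cycles $C_i$ that miss $v$. After a conjugation, $g$ is the loop $\sigma_v$ with one resting particle on each of them. Let $Z\cong\mathbb Z^{n-2}$ be generated by the braids around these cycles, and let $H=\langle g,Z\rangle$. Since $|M(h)|\ge2$, inequality \eqref{eq:rank} gives $|D(H)|\le n-1$.

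Suppose that $\Phi(g)$ has two pure factors. The group $\mathbb Z^2$ that they generate and the group $\Phi(Z)$ both lie in an abelian group of rank at most $n-1$. So they share an element $\Phi(z)$ with $1\ne z\in Z$. By Lemma~\ref{lem:commute}(1) and the injectivity of $\Phi$, the braid $z$ commutes with every braid that commutes with $g$. In particular it commutes with all braids of the $n-2$ resting particles in $\Gamma-N_v$.

Such braids realize every permutation of these particles. So in the pure braid $z$, all $n-2$ particles trace the same class in $H_1(\Gamma)$. But they trace multiples of different disjoint cycles. Hence $z=1$, a contradiction.
\end{proof}

\begin{thm}\label{thm:subgroup}
Let $n\ge7$, let $\Gamma$ be a triconnected $n$-ample graph, and let $\Lambda$ be a finite connected graph. If $B_n\Gamma$ is isomorphic to a subgroup of $B_n\Lambda$, then $\Gamma$ is a minor of $\Lambda$. The converse holds if $\Gamma$ is cubic, or if every vertex of $\Lambda$ carries at least as many loops as the largest valency in $\Gamma$.
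\end{thm}
\begin{proof}
Given an injective homomorphism $\Phi$, put $\hat g=\Phi(g)$ for each exchange $g$. This element is connected by Lemma~\ref{lem:connected}, and condition (i) of Proposition~\ref{pro:criterion} is clear. By Lemma~\ref{lem:exchange}, the exchanges of independent flags commute and do not generate a cyclic group, while the two exchanges of an edge do not commute. Since $\Phi$ is injective, (ii) and (iii) hold. So $\Gamma$ is a minor of $\Lambda$. The converse statements follow from Lemma~\ref{lem:induced}(2).
\end{proof}

\subsection{Consequences}
Let $\Lambda^\circ$ be obtained from $\Lambda$ by attaching $|V(\Lambda)|$ loops at each vertex. Theorem~\ref{thm:subgroup} has the following immediate consequences.

\begin{cor}
Let $n\ge7$, and let $\Gamma$ be triconnected and $n$-ample.
\begin{itemize}
\item[(1)] $\Gamma$ is a minor of $\Lambda$ if and only if $B_n\Gamma$ is isomorphic to a subgroup of $B_n\Lambda^\circ$.
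\item[(2)] If $\Gamma$ is cubic, then $B_n\Gamma$ is isomorphic to a subgroup of $B_n\Lambda$ if and only if $\Lambda$ contains a subdivision of $\Gamma$. In particular, the existence of such a subgroup is decidable.
\item[(3)] If $B_n\Gamma$ is isomorphic to a subgroup of $B_n\Lambda$, then the genus, the treewidth and the order of the largest complete minor of $\Gamma$ are at most those of $\Lambda$.
\end{itemize}
\end{cor}

For instance, when $\Gamma$ is also non-planar, $B_n\Gamma$ embeds in the $n$-braid group of no planar graph. This does not follow from the planarity criterion of \cite{KP}, because a subgroup can have torsion in its first homology when the whole group has none.

Theorem~\ref{thm:perm} needs no ampleness. It turns every characterization by triconnected excluded minors into a statement about $7$-braid groups.

\begin{cor}
Let $\Lambda$ be a finite connected graph, and consider homomorphisms that preserve permutations.
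\begin{itemize}
\item[(1)] For $t\ge4$, $\Lambda$ has a $K_t$ minor if and only if there is such a homomorphism $B_7K_t\to B_7\Lambda$.
\item[(2)] $\Lambda$ has a linkless embedding in $\mathbb R^3$ if and only if there is no such homomorphism $B_7\Gamma\to B_7\Lambda$ with $\Gamma$ in the Petersen family.
\end{itemize}
\end{cor}
\begin{proof}
Part (1) is a case of Theorem~\ref{thm:perm}. The seven graphs of the Petersen family are triconnected, and they are the excluded minors for linkless embedding \cite{RST}. This gives (2).
\end{proof}

We do not know how far the hypothesis of ampleness in Theorem~\ref{thm:subgroup} can be weakened. Nor do we claim that seven particles are necessary: the number comes from the four vertices and three midpoints of a path of three edges. Example~\ref{ex:two} shows that two particles are too few for Theorem~\ref{thm:perm}, while four are already enough for exchanges at different vertices to commute. This suggests the following.

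\begin{con}
Theorems~\ref{thm:perm} and \ref{thm:subgroup} hold for all $n\ge4$.
\end{con}

\end{document}
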